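\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title{Counting the components of intersections of Hassett divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the moduli space of cubic fourfolds, $\cC_8\cap\cC_{14}$ is known to have five irreducible components. We give an asymptotic formula, uniform in both discriminants, for the number of components of the intersection of any two Hassett divisors. For $\cC_8\cap\cC_d$, we find the limiting proportion of components with trivial Clifford invariant; it takes six values, according to $d$ modulo $64$. We also count the components of an intersection of up to nineteen Hassett divisors, in a range whose exponent is optimal for four or more divisors.
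\end{abstract}

\maketitle

\section*{Introduction}

Let $\cC$ be the moduli space of smooth complex cubic hypersurfaces $X\subset\PP^5$. Write $h$ for the hyperplane class, $A(X)$ for the lattice of integral Hodge classes in $H^4(X,\ZZ)$, and $d_X$ for its discriminant. The \emph{Hassett divisor} $\cC_d$ consists of those $X$ for which $h^2$ lies in a primitive sublattice of $A(X)$ of rank $2$ and discriminant $d$. By \cite{Has00}, it is nonempty exactly when $d\ge 8$ and $d\equiv 0,2 \bmod 6$, and it is then irreducible. We only consider such $d$. We denote by $N(d_1,\dots,d_r)$ the number of irreducible components of $\cC_{d_1}\cap\dots\cap\cC_{d_r}$.

A member of $\cC_8$ contains a plane, and projection from the plane gives a quadric surface bundle over $\PP^2$. The Brauer class of the even Clifford algebra of the generic fiber is the \emph{Clifford invariant}. It vanishes exactly when the bundle has a rational section. Auel, Bernardara, Bolognesi, and V\'arilly-Alvarado \cite{ABBV} proved that $N(8,14)=5$, that the components are indexed by $d_X\in\{21,29,32,36,37\}$, and that the Clifford invariant of a very general member is trivial precisely for odd $d_X$. They also studied the pfaffian cubics in the component with $d_X=32$.

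The pfaffian part of their theorem was taken further by Bolognesi--Russo--Staglian\`o \cite{BRS} and by Auel \cite{Auel}, who showed that a nonpfaffian member of $\cC_{14}$ contains two disjoint planes. Components have been listed for other small pairs of discriminants, see for instance Awada \cite{Awada}. The most general result we know is that of Yang and Yu \cite{YY}. They describe the components by lattices, point out that overlattices must be taken into account, and give an algorithm that lists the components for any given pair. The algorithm does not say how their number depends on the pair, because one component may be produced many times. Our first result determines this dependence.

\begin{thmintro}\label{thm:pairs}
For all $d<d'$ and all $\eps>0$,
\[
N(d,d')=\kappa_0(d,d')\,\sqrt{dd'}\prod_{\substack{p\ge5\\ (dd'/p)=1}}\frac{p^2+1}{p^2-1}\;+\;O\bigl((dd')^{1/3+\eps}\bigr),
\]
where the implied constant depends only on $\eps$. Here $(dd'/p)$ is the Legendre symbol, and $\kappa_0(d,d')\ge 1/3$ is an explicit factor, defined in \S\ref{sec:pairs}, coming from the primes dividing $3\gcd(d,d')$.
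\end{thmintro}

The two discriminants need not be of comparable size, and one of them may stay fixed. For cubics containing a plane we can be more precise.

\begin{thmintro}\label{thm:plane}
Let $d>8$.
\begin{enumerate}
\item A very general member $X$ of a component of $\cC_8\cap\cC_d$ has trivial Clifford invariant if and only if $d_X$ is odd.
\item If $d\equiv2\bmod4$, the components are indexed by $d_X$. The values that occur are the integers $\delta>16$ such that $8d=t^2+3\delta k^2$ for some integers $t,k$ with $\gcd(k,2t)=1$.
\item We have $\kappa_0(8,d)=\kappa_2\kappa_3$, where $\kappa_3=1/3$ if $3\mid d$, $\kappa_3=3/4$ otherwise, and $\kappa_2$ is given below. The proportion of components with trivial Clifford invariant is $\sigma+O_\eps(d^{-1/6+\eps})$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c||c|c|c|c|c|c|}\hline
d&2\ (4)&4\ (8)&0\ (16)&24\ (32)&40\ (64)&8\ (64)\\\hline
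\kappa_2&1&5/4&11/8&43/32&91/64&283/192\\\hline
\sigma&1/2&3/5&5/11&17/43&33/91&97/283\\\hline
\end{array}
\]
Here $a\ (n)$ means $d\equiv a\bmod n$.
\end{enumerate}
\end{thmintro}

Part (1) is the parity argument of \cite{Has99} and \cite{ABBV}, and is included for completeness. Part (2) covers every $d$ with an associated K3 surface, and for $d=14$ it gives back the five discriminants above. According to a recent preprint of Singh \cite{Singh}, which we do not use, every member of $\cC_8\cap\cC_d$ is rational when $d$ has an associated K3 surface. For these $d$, asymptotically half of the components therefore show the behavior found in \cite{ABBV}: rationality with nontrivial Clifford invariant.

With three or more divisors there are new difficulties. Components of excess dimension appear, and a lattice of large rank may correspond to several loci or to none. We treat every number of divisors for which the expected dimension is positive.

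\begin{thmintro}\label{thm:many}
Let $3\le r\le19$. Put $c_3=3$ and $c_r=(r-1)/(r-3)$ for $r\ge4$, and fix $1<c<c_r$. There is an $\eta>0$ such that, for all $d_1<\dots<d_r\le d_1^{\,c}$,
\[
N(d_1,\dots,d_r)=\bigl(\kappa(d_1,\dots,d_r)+O_{r,c}(d_1^{-\eta})\bigr)\,(d_1\cdots d_r)^{(r-1)/2}.
\]
The density $\kappa$ is given by \eqref{eq:kappar} and is bounded below by a positive constant depending only on $r$. The same formula counts the components of codimension exactly $r$. For $r\ge4$ the exponent $c_r$ is optimal: the statement is false for every $c>c_r$.
\end{thmintro}

We do not claim that $c_3$, or the exponent $1/3$ in Theorem~\ref{thm:pairs}, is optimal, and we do not treat $r\ge20$.

The paper is organized as follows. In \S\ref{sec:lattices}, we express components in terms of quadratic forms, following \cite{YY}, and count the loci attached to a form by the method of Miranda--Morrison \cite{MM}. In \S\ref{sec:pairs}, we prove Theorem~\ref{thm:pairs}. Overlattices of large index are handled as in Estermann's work on squarefree numbers \cite{Est}, and the main point is that almost all repetitions come from a single reflection. In \S\ref{sec:plane}, we prove Theorem~\ref{thm:plane}. Finally, in \S\ref{sec:many}, we prove Theorem~\ref{thm:many}. Throughout, $\tau$ is the divisor function, and we use the bound $\tau(n)\ll n^\eps$ freely.

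\section{Lattice criteria for irreducible components}\label{sec:lattices}

In this section, we reduce the count of components to a count of positive definite quadratic forms.

Let $H$ be the unimodular lattice $H^4(X,\ZZ)$. The complement of $h^2$ is
$\Lambda\cong A_2\oplus U^{2}\oplus E_8^{2}$, where $U$ is the hyperbolic plane. Orthogonal projection identifies $H/\ZZ h^2$ with the dual lattice $\Lambda^*$. We equip $\Lambda^*$ with the integer valued quadratic form $f(v)=\frac32v^2$. If $v$ is the class of $R\in H$, then
\[
2f(v)=3R^2-(R.h^2)^2
\]
is the discriminant of $\langle h^2,R\rangle$. Thus $X\in\cC_{2m}$ if and only if $L(X)=A(X)/\ZZ h^2$ contains a primitive vector with $f(v)=m$. Note that $f\equiv\ell^2\bmod3$, where $\ell(v)=R.h^2\bmod 3$.

For a lattice $L$ with a quadratic form $f$, put $B(v,w)=f(v+w)-f(v)-f(w)$, let $\det L$ be the determinant of $B$, and write $L_p=L\otimes\ZZ_p$. If $L(X)$ has rank $2$, then $\det L(X)=3d_X$. We call $L$ \emph{allowed} if $f$ is integer valued and is the square of a linear form modulo $3$. We call $L$ \emph{rootless} if $f$ takes neither of the values $1$ and $3$.

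Let $\cD$ be a connected component of the period domain, and let $\Or^+$ denote the isometries preserving it. By Voisin \cite{Voisin}, Laza \cite{Laza}, and Looijenga \cite{Loo}, the period map identifies $\cC$ with the quotient by $\Or^+(\Lambda)$ of the complement in $\cD$ of the hyperplanes $v^\perp$, where $v\in\Lambda^*$ and $f(v)\in\{1,3\}$.

\begin{prop}\label{prop:components}
Let $r\le19$. The components of $\cC_{2m_1}\cap\dots\cap\cC_{2m_r}$ correspond bijectively to the $\Or^+(\Lambda)$-orbits of primitive, positive definite, rootless sublattices $L\subset\Lambda^*$ that primitively represent every $m_i$ and are minimal with these properties. The codimension of the component is the rank of $L$.
\end{prop}

\begin{proof}
For $L\subset \Lambda^*$ primitive and positive definite of rank at most $19$, the domain $\cD\cap L^\perp$ is connected. Its very general point is orthogonal to no vector of $\Lambda^*$ outside $L$. Its image therefore meets $\cC$ if and only if $L$ is rootless, and then it defines an irreducible closed subvariety $Z_L$ of codimension $\operatorname{rk}L$. Moreover, $Z_L\subset Z_{L'}$ if and only if $L$ contains a translate of $L'$. The intersection is the union of the $Z_L$ with $L$ spanned over $\QQ$ by primitive vectors of values $m_1,\dots,m_r$. Its components are the maximal members of this union.
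\end{proof}

For a positive definite lattice $L$, let $e(L)$ be the number of $\Or^+(\Lambda)$-orbits of primitive isometric embeddings $L\to\Lambda^*$. The number of orbits of primitive sublattices isometric to $L$ is at most $e(L)$. Equality holds if $e(L)=1$ or if $\Or(L)=\{\pm1\}$.

Put $G_p=\{\pm1\}\times\QQ_p^\times/\QQ_p^{\times2}$, and let $G_p^0$ be the subgroup where the second entry has even valuation. We give the reflection in $v$ the spinor norm $v^2/2$, so that $\Or^+$ consists of the isometries of positive spinor norm. Given a primitive embedding $L_p\to\Lambda_p^*$, let $\Sigma_p\subset G_p$ be the image, under determinant and spinor norm, of the pointwise stabilizer of $L_p$ in $\Or(\Lambda_p)$. We call $p$ \emph{regular} if $p\ge5$, $L_p$ is integral, and $B$ has corank at most $1$ on $L/pL$.

\begin{prop}\label{prop:orbits}
Let $L$ be positive definite of rank $r\le19$.
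\begin{enumerate}
\item If some $L_p$ has no primitive embedding in $\Lambda_p^*$, then $e(L)=0$. Otherwise, $\Sigma_p$ depends only on the isometry class of $L_p$, and
\begin{equation}\label{eq:e}
e(L)=\Bigl|\operatorname{coker}\Bigl(\{\pm1\}\times\QQ_{>0}^\times\to\bigoplus_pG_p/\Sigma_p\Bigr)\Bigr|.
\end{equation}
\item At a regular prime an embedding exists and $\Sigma_p=G_p^0$. Hence $e(L)\le2\cdot4^{s}$, where $s$ is the number of primes that are not regular. In particular, $e(L)\ll(\det L)^\eps$.
\item If $L$ is allowed and $r\le9$, then $e(L)=1$.
\end{enumerate}
\end{prop}

Part (3) recovers a case of \cite[Thm.~1.1]{YY}.

\begin{proof}
We use Witt's theorem over $\ZZ_p$: in an even unimodular lattice, every isometry between primitive sublattices extends to the whole lattice \cite[\S4]{Kneser}. For $p\ne3$, it shows that $\Or(\Lambda_p)$ is transitive on the primitive embeddings of $L_p$. For $p=3$, two embeddings pull $\ell$ back to the same linear form, after changing the sign of one of them if necessary. Since
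\[
H=\{\tfrac a3h^2+v : a\in\ZZ,\ v\in\Lambda^*,\ a\equiv\ell(v)\bmod3\},
\]
the isometry between their images lifts to an isometry fixing $h^2$ between the preimages in $H_3$. Witt's theorem in $H_3$ gives transitivity again. So $\Sigma_p$ is well defined.

Suppose that all local embeddings exist. By Hasse--Minkowski, we may regard $L_\QQ$ as a subspace of $\Lambda_\QQ$. Its complement $W$ has signature $(20-r,2)$. The lattice $\Lambda$ is unique in its genus, and both $\Lambda$ and $W$ have isometries of negative spinor norm. Hence $e(L)$ is the number of $\Or^+(W)$-orbits of lattices $\Lambda'\subset\Lambda_\QQ$ in the genus of $\Lambda$ with $\Lambda'^*\cap L_\QQ=L$. By local transitivity, these lattices form one orbit under the finite adelic points of $\Or(W)$. As $W$ is indefinite of dimension at least $3$, strong approximation for the spin group \cite[104:4]{OM} shows that the double cosets are classified by determinant and spinor norm. The image of $\Or(W_p)$ is $G_p$, and that of $\Or^+(W)$ is $\{\pm1\}\times\QQ^\times_{>0}$ modulo squares \cite[91:6, 101:8]{OM}. This proves (1).

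At a regular prime, $L_p=L_0\oplus\langle a\rangle$ with $L_0$ unimodular. We can embed $L_0$ with a unimodular complement of rank at least $4$. That complement splits off a copy of $U$, which represents $a$ primitively. What remains is unimodular of rank at least $2$, and its reflections generate $G_p^0$. All isometries of $\Lambda_p$ have unit spinor norm, so $\Sigma_p=G_p^0$. A positive rational number makes all valuations even, so the cokernel in \eqref{eq:e} is a quotient of the product of the $G_p^0$ over the primes that are not regular. This proves (2).

For (3), recall that an integral quadratic lattice of rank $n$ embeds primitively in $U^n$. For $p\ne3$, we have $U^{10}\subset\Lambda_p$. For $p=3$, choose $\ell$ on $L$ with $f\equiv\ell^2$, and form the lattice $\{\frac a3h^2+v\}$ of rank $r+1\le 10$ as above. Embed it in $U^{10}\subset U^{11}\subset H_3$; by Witt's theorem we may assume that $h^2$ is preserved. In all cases the complement contains $U$, so $\Sigma_p\supset G_p^0$ and the cokernel is trivial.
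\end{proof}

\section{The components of $\cC_d\cap\cC_{d'}$}\label{sec:pairs}

In this section, we prove Theorem~\ref{thm:pairs}. Put $m=d/2$, $n=d'/2$, and $M=mn$, so that $4\le m<n$. By Propositions~\ref{prop:components} and~\ref{prop:orbits}, $N(d,d')$ is the number of isometry classes of allowed, rootless, positive definite binary lattices that primitively represent $m$ and $n$. We write $[a,b,c]$ for the form $ax^2+bxy+cy^2$.

A \emph{marking} of a positive definite integral binary lattice $L$ is a pair of primitive vectors with $f(v)=m$ and $f(w)=n$. These are independent since $m\ne n$. Put $t=B(v,w)$ and $k=[L:\ZZ v+\ZZ w]$. There is a unique $x\in(\ZZ/k)^\times$ with $w-xv\in kL$. In the basis $v,(w-xv)/k$, the form is
\begin{equation}\label{eq:form}
\Bigl[m,\ \frac{t-2mx}{k},\ \frac{mx^2-tx+n}{k^2}\Bigr],\qquad\text{and}\qquad 4M=t^2+k^2\det L .
\end{equation}
Thus marked lattices, up to isomorphism, correspond bijectively to triples $(k,x,t)$ with $k\ge1$, $x\in(\ZZ/k)^\times$, $t^2<4M$, and
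\begin{equation}\label{eq:integral}
mx^2\equiv n \bmod k,\qquad tx\equiv mx^2+n\bmod k^2 .
\end{equation}

Let $\rho(k)$ be the number of units $x$ satisfying the first congruence. For any integer $a$, dividing by $\gcd(a,k)$ gives the first of the bounds
\begin{equation}\label{eq:rho}
\#\{x\in(\ZZ/k)^\times: ax^2\equiv n\}\le2\tau(k)\gcd(k,n),\qquad \sum_{k\le K}\gcd(k,n)\le\tau(n)K .
\end{equation}
The second follows by grouping the terms according to the gcd. Hence, for $1\le K\le M$,
\begin{equation}\label{eq:rhosum}
\sum_{k\le K}\rho(k)\ll M^\eps K,\qquad\sum_{k>K}\rho(k)k^{-2}\ll M^\eps K^{-1}.
\end{equation}

We attach a weight to each triple. Put $\wt(k,x,t)=0$ if the form \eqref{eq:form} is not allowed. If it is allowed, put $\wt(k,x,t)=1/2$ when $m\mid t$ and $t/m-x$ is a unit modulo $k$ different from $x$, and put $\wt(k,x,t)=1$ otherwise. The weight has period $3mk^2$ in $t$. Define
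\begin{equation}\label{eq:kappa}
\kappa=\sum_{k\ge1}\frac1{3mk^2}\sum_{x\in(\ZZ/k)^\times}\ \sum_{t\bmod 3mk^2}\wt(k,x,t).
\end{equation}
The $k$th term is at most $\rho(k)/k^2$. Let $\kappa_0(d,d')$ be the same sum restricted to those $k$ whose prime factors all divide $6\gcd(m,n)$. The term $k=1$ equals $1/3$ if $3\mid M$ and $2/3$ otherwise, so $\kappa_0\ge1/3$.

\begin{lemma}\label{lem:exceptional}
Put $K=M^{1/6}$. Call a lattice that admits a marking \emph{exceptional} if one of the following holds:
\begin{enumerate}
\item[(a)] it has a marking with $k>K$;
\item[(b)] it has two markings with different values of $k$;
\item[(c)] it has a marking with $n\mid t$;
\item[(d)] it is not rootless.
\end{enumerate}
The exceptional lattices have $O(M^{1/3+\eps})$ markings in total, up to isomorphism.
\end{lemma}

\begin{proof}
For $D,N\ge1$, the equation $y^2+Dz^2=N$ has at most $6\tau(N)$ integer solutions, as one sees by counting ideals of norm $N$ in $\QQ(\sqrt{-D})$. Completing the square in $[m,b,c]$ shows that each lattice has $O(M^\eps)$ markings. It therefore suffices to count the lattices.

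(a) By \eqref{eq:integral} and \eqref{eq:rhosum}, the number of triples with $K<k\le M^{1/3}$ is at most
\[
\sum_{K<k\le M^{1/3}}\rho(k)\bigl(4\sqrt M/k^2+1\bigr)\ll M^{1/3+\eps}.
\]
If $k>M^{1/3}$, then $D=\det L<4M^{1/3}$. The lattice is $[m,b,c]$ with $0\le b<2m$ and $b^2\equiv-D\bmod4m$. There are $O(M^\eps\gcd(D,4m))$ such $b$, and summing over $D$ gives $O(M^{1/3+\eps})$.

(b) By (a), we may assume that the two indices $k\ne k'$ are at most $K$. Eliminating $\det L$ from \eqref{eq:form} gives
\[
(tk'-t'k)(tk'+t'k)=4M(k'^2-k^2)\ne0 .
\]
So $k$ and $k'$ leave $O(M^\eps)$ choices for $t$, and $\rho(k)$ choices for $x$. The total is $O(M^\eps K^2)$.

(c) Since $|t|<2n$, there are three choices for $t$. There are $O(M^\eps K)$ choices for $(k,x)$ with $k\le K$.

(d) Suppose that $f(u)=a\in\{1,3\}$. Then $u$ is primitive and independent of $v$, and $\det L$ divides the positive integer $4am-B(u,v)^2$. This leaves $O(m^{1/2+\eps})$ determinants. Each belongs to boundedly many forms $[a,b,c]$ with $0\le b\le a$, and $m^{1/2}\le M^{1/4}$.
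\end{proof}

\begin{lemma}\label{lem:weights}
Let $L$ be an allowed lattice that admits a marking and is not exceptional. The weights of the triples with $t>0$ that give $L$ add up to $1$.
\end{lemma}

\begin{proof}
All markings of $L$ have the same $k$, hence the same $|t|$, and $t\ne0$. Fix a marking $(v,w)$ with $t>0$ and triple $(k,x,t)$.

Suppose that $v'\ne\pm v$ is primitive with $f(v')=m$. After a change of sign, $B(v',w)=t$. Then $v'$ is the mirror image of $v$ in the line through $w$, so $v+v'=(t/n)w$. As $w$ is primitive, this forces $n\mid t$, which is excluded. Hence every marking is isomorphic to one whose first vector is $v$.

If such a marking has $t>0$, its second vector is $w$ or the mirror image $w'=(t/m)v-w$. The latter lies in $L$ if and only if $m\mid t$. In that case put $x'=t/m-x$. Then $w'-x'v=-(w-xv)$, so $w'$ is primitive if and only if $x'$ is a unit modulo $k$, and its triple is $(k,x',t)$. So $L$ arises either from one triple of weight $1$ or from two triples of weight $1/2$.
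\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
By Lemmas~\ref{lem:exceptional} and~\ref{lem:weights},
\begin{equation}\label{eq:count}
N(d,d')=\sum_{k\le M^{1/6}}\ \sum_{x}\ \sum_{0<t<2\sqrt M}\wt(k,x,t)+O(M^{1/3+\eps}).
\end{equation}
Fix $k$ and one of the $\rho(k)$ relevant values of $x$. The form \eqref{eq:form} is allowed on at most three residue classes of $t$ modulo $3k^2$. Detecting the condition $\gcd(t/m-x,k)=1$ by M\"obius inversion, we can write the weight as a linear combination, with bounded coefficients, of the indicator functions of $O(\tau(k))$ arithmetic progressions. The sum over $t$ is thus $2\sqrt M$ times the mean weight, up to $O(\tau(k))$. By \eqref{eq:rhosum}, we get
\[
N(d,d')=2\kappa\sqrt M+O(M^{1/3+\eps}),\qquad 2\sqrt M=\sqrt{dd'}.
\]

It remains to factor $\kappa$. Let $p\nmid6\gcd(m,n)$ and $j\ge1$. If $p\mid M$, then $\rho(p^j)=0$. Otherwise $\rho(p^j)=1+(M/p)$. In this case, if $p^j$ divides $k$ and $m\mid t$, then \eqref{eq:integral} gives $t/m-x\equiv x\bmod p^j$. So $p$ affects the weight only through \eqref{eq:integral}. By the Chinese remainder theorem,
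\[
\kappa=\kappa_0\prod_{p\nmid6\gcd(m,n)}\ \sum_{j\ge0}\rho(p^j)p^{-2j}.
\]
The factor at $p$ is $(p^2+1)/(p^2-1)$ if $(M/p)=1$, and is $1$ otherwise.
\end{proof}

\begin{remark}\label{rem:local}
Suppose that $\gcd(m,n)=1$, so that the weight $1/2$ never occurs, or that $m=4$, so that its occurrence is a $2$-adic condition. Then $\kappa_0=\kappa_2\kappa_3$ is a product of local factors. An integral form \eqref{eq:form} is allowed if and only if $3$ divides its determinant. If $3\mid M$, this means $3\nmid k$ and $3\mid t$, so $\kappa_3=1/3$. If $3\nmid M$, the term $k=3^j$ contributes $2/3^{2j+1}$ for each $j\ge0$, so $\kappa_3=3/4$.

When $\gcd(m,n)=1$, we have $\kappa_2=\sum_j\rho(2^j)4^{-j}$. This equals $1$, $5/4$, $11/8$, or $35/24$ according as $M$ is even, $3\bmod4$, $5\bmod8$, or $1\bmod8$.
\end{remark}

\section{The Clifford invariant on $\cC_8\cap\cC_d$}\label{sec:plane}

In this section, we prove Theorem~\ref{thm:plane}. We keep the notation of \S\ref{sec:pairs}, with $m=4$ and $n=d/2$.

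\begin{proof}[Proof of Theorem~\ref{thm:plane}]
(1) Let $P\subset X$ be a plane. The quadric bundle has a rational section if and only if $R.(h^2-P)$ is odd for some $R\in A(X)$; see \cite[Thm.~3.1]{Has99} and \cite[\S1]{ABBV}. We have $f(P)=4$ and
\[
B(P,R)=3P.R-h^2.R\equiv R.(h^2-P)\bmod2 .
\]
Write $L(X)=[4,b,c]$ in a basis starting with $P$. A section exists if and only if $b$ is odd, that is, if and only if $3d_X=16c-b^2$ is odd.

(2) Let $n$ be odd. A form that primitively represents $4$ is equivalent to some $[4,b,c]$ with $0\le b\le4$. The only distinct such forms with equal determinants are the pairs $[4,0,c]$ and $[4,4,c+1]$, and only one member of a pair takes odd values. So $d_X$ determines the component.

In any marking, $k$ is odd by \eqref{eq:integral}, and $t\equiv8x\bmod k$ is prime to $k$. Thus \eqref{eq:form} gives $8d=t^2+3d_Xk^2$ with $\gcd(k,2t)=1$. Conversely, take a solution of $8d=t^2+3\delta k^2$ with $\delta,k>0$ and $\gcd(k,2t)=1$, and choose $x$ with $8x\equiv t\bmod k$. The form $[4,b,c]$ in \eqref{eq:form} has $b\in\ZZ$. Both $k^2c$ and $16c=b^2+3\delta$ are integers, so $c\in\ZZ$. The form is allowed because its determinant is $3\delta$.

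If such a form represents $1$ or $3$, its determinant is at most $4\cdot4\cdot3=48$. If it is rootless, it is equivalent to $[4,b,c]$ with $0\le b\le4\le c$. Its determinant is then at least $48$, with equality only for $[4,4,4]$, which does not represent $n$. So the form is rootless exactly when $\delta>16$.

(3) The factor $\kappa_3$ was found in Remark~\ref{rem:local}. The parity of $b=(t-8x)/k$ is an invariant of the lattice, and it is a $2$-adic condition on the triple. We may therefore restrict \eqref{eq:count} to odd $b$. By (1), the proof of Theorem~\ref{thm:pairs} then counts the components with trivial Clifford invariant, with $\kappa_2$ replaced by the part $\kappa_2'$ coming from odd $b$. Hence $\sigma=\kappa_2'/\kappa_2$.

We compute the contribution of $k=2^j$ from the equation $n=4x^2+bxk+ck^2$. For $j=0$ it is $1$, of which $1/2$ has odd $b$. The case $j=1$ occurs if and only if $n$ is even. It contributes $1/4$, and $b\equiv n/2\bmod2$. The cases $j\ge2$ need $4\mid n$, so the first two columns of the table follow.

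Now let $n=4n'$ and $j\ge2$. An odd residue $x$ modulo $2^j$ occurs if and only if $2^{j-2}\mid n'-x^2$. The corresponding $t$ have density $4^{-j}$, and
\[
b\equiv x\,(n'-x^2)/2^{j-2}\bmod4,\qquad t/4-x=x+2^{j-2}b .
\]
So the weight is $1/2$ exactly when $j=2$ and $b\equiv2\bmod4$, or when $j\ge3$ and $4\nmid b$. The following table gives the weighted number of residues $x$, followed by the weighted number with $b$ odd.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c||c|c|c|c|}\hline
n'&j=2&j=3&j=4&j\ge5\\\hline
\text{even}&2,\,2&0,\,0&0,\,0&0,\,0\\
3\bmod4&1,\,0&2,\,2&0,\,0&0,\,0\\
5\bmod8&2,\,0&2,\,0&4,\,4&0,\,0\\
1\bmod8&2,\,0&4,\,0&6,\,0&10,\,4\\\hline
\end{array}
\]
Multiply by $4^{-j}$, sum over $j$, and add the contribution $(5/4,1/2)$ of $j\le1$. The four rows give
\[
(\kappa_2,\kappa_2')=\bigl(\tfrac{11}8,\tfrac58\bigr),\quad\bigl(\tfrac{43}{32},\tfrac{17}{32}\bigr),\quad\bigl(\tfrac{91}{64},\tfrac{33}{64}\bigr),\quad\bigl(\tfrac{283}{192},\tfrac{97}{192}\bigr).
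\]
Since $d=8n'$, these are the remaining columns.
\end{proof}

\section{Intersections of several divisors}\label{sec:many}

In this section, we prove Theorem~\ref{thm:many}. Implied constants may depend on $r$, $c$, and $\eps$. Put
\[
m_i=d_i/2,\qquad M_j=m_1\cdots m_j,\qquad M=M_r,\qquad V=M^{(r-1)/2},\qquad \nu=\tbinom r2 .
\]
A quantity is \emph{negligible} if it is $O(Vm_1^{-\eta})$ for some $\eta=\eta(r,c)>0$. Since $m_r\ll m_1^3$, a factor $M^\eps$ does not affect this property.

We let $T$ run over the symmetric $r\times r$ matrices with diagonal $(2m_1,\dots,2m_r)$. We use the $\nu$ entries $t_{ij}$ with $i<j$ as coordinates, and put $f_T(a)=\frac12a^tTa$. The positive definite real $T$ form a convex body $\cE$ in the box $|t_{ij}|<2\sqrt{m_im_j}$. Its volume is $\omega_r(d_1\cdots d_r)^{(r-1)/2}\asymp V$, where $\omega_r$ is the volume of the set of positive definite matrices with unit diagonal. By convexity, a residue class modulo $q\ll m_1$ contains
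\begin{equation}\label{eq:convex}
q^{-\nu}\vol(\cE)\bigl(1+O(q/m_1)\bigr)
\end{equation}
points of $\cE$. The same estimate holds for homothetic copies of $\cE$ of comparable size.

A \emph{frame} is a lattice $\ZZ^r\subset L\subset\QQ^r$ in which the standard basis vectors $v_i$ are primitive. Its \emph{index} is $[L:\ZZ^r]$, and there are $O(K^{r+1})$ frames of index at most $K$. For $T\in\cE\cap\ZZ^\nu$, put $e_L(T)=e(L,f_T)$. The rule in Proposition~\ref{prop:orbits}(1) involves only the local lattices $(L_p,f_T)$. By Lemma~\ref{lem:local} below, it therefore defines $e_L(T)$ for almost all $T\in\widehat\ZZ^\nu$, with respect to the Haar probability measure. We put
\begin{equation}\label{eq:kappar}
\kappa(d_1,\dots,d_r)=2^{1-r}\omega_r\sum_{\text{frames }L}\ \int_{\widehat\ZZ^\nu}e_L(T)\,dT .
\end{equation}
For $r\le9$, the integral is simply the density of those $T$ for which $(L,f_T)$ is allowed.

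We first average $e_L$ for a fixed frame. Let $g(T)$ be the product of the primes modulo which $T$ has corank at least $2$. Part (3) of the next lemma is a form of Ekedahl's sieve \cite{Eke} that is uniform in the diagonal.

\begin{lemma}\label{lem:local}
There is an $\eta_0=\eta_0(r)\in(0,1]$ such that the following hold.
\begin{enumerate}
\item The $T$ of corank at least $2$ modulo $p$ have density $O(p^{-2})$.
\item The $T$ with $q\mid\det T$ have density $O(q^{-\eta_0})$.
\item For $1\le G\le m_1$, there are $O(M^\eps VG^{-1/r})$ points $T\in\cE\cap\ZZ^\nu$ with $g(T)>G$.
\end{enumerate}
\end{lemma}

\begin{proof}
As a polynomial in the $t_{ij}$, a principal minor of size at least $2$ has a coefficient $\pm1$ or $\pm2$, given by a cyclic permutation. So the principal minors of size $r-1$ are nonzero modulo any odd $p$. They have no common factor, since each variable is missing from one of them. Their common zero locus has codimension at least $2$ and bounded degree, which gives (1).

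Consider a polynomial over $\ZZ_p$ in one variable, of degree at most $r$, with a coefficient of valuation at most $b<a$. Factoring it over $\overline\QQ_p$ shows that it is divisible by $p^a$ on a set of measure at most $rp^{-(a-b)/r}$. Apply this with $b=a/2$ and use induction on the number of variables. Since $\det T$ has a coefficient $\pm2$, we obtain (2) for prime powers. The Chinese remainder theorem gives (2) in general, after decreasing $\eta_0$.

For (3), let $\Delta_j$ be the leading principal minor of size $j$, with $\Delta_0=1$. A prime dividing $g(T)$ divides $\Delta_{r-1}$ and $\Delta_r$. Assign it to the least $j\ge2$ for which it divides $\Delta_{j-1}$ and $\Delta_j$. This factors $g(T)=g_2\cdots g_r$, with $g_j$ prime to $\Delta_{j-2}$, and some $g_j$ exceeds $G^{1/r}$. Fix all entries except $t=t_{j-1,j}$. Then $\Delta_{j-1}\ne0$ is fixed, so there are $O(M^\eps)$ choices for $g_j$. The minor $\Delta_j$ is quadratic in $t$ with leading coefficient $-\Delta_{j-2}$, so $t$ lies in at most $\tau(g_j)$ classes modulo $g_j$. The proportion of such $t$ is $O(M^\eps(G^{-1/r}+m_1^{-1}))$.
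\end{proof}

\begin{prop}\label{prop:average}
Uniformly for frames $L$ of index $k\le m_1^{1/8}$, the difference
\[
\sum_{T\in\cE\cap\ZZ^\nu}e_L(T)-\vol(\cE)\int e_L(T)\,dT
\]
is negligible. Moreover, $\int e_{\ZZ^r}(T)\,dT$ is bounded below by a positive constant depending only on $r$.
\end{prop}

\begin{proof}
Let $g$ and $g'$ denote squarefree integers prime to $6k$. Let $e^{g}(T)$ be the number given by Proposition~\ref{prop:orbits}(1) when each $p\nmid6kg$ is treated as regular. That is, at such a prime we declare that an embedding exists and that $\Sigma_p=G_p^0$. Put $\phi_g=\sum_{g'\mid g}\mu(g/g')e^{g'}$. By Proposition~\ref{prop:orbits}(2), we have $\phi_g\ll(kg)^\eps$, $\phi_g(T)=0$ unless $g\mid g(T)$, and $e_L=\sum_g\phi_g$.

Let $\phi_{g,q}$ be $\phi_g$ multiplied by the indicator function of the following condition: the part of $\det T$ composed of primes dividing $6kg$ is $q$. We claim that $\phi_{g,q}$ has period $24k^3gq$. Changing $T$ by a multiple of this number preserves $q$ and the integrality of $L$. For $p\mid6kg$, it changes an integral Gram matrix $S$ of $L_p$ to a matrix $S'$ with $S^{-1}S'\equiv1\bmod4p$. The square root of $S^{-1}S'$ given by the binomial series is then an isometry between the two lattices. This proves the claim.

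Put $Q=m_1^{1/8}$ and $G=Q^{\eta_0/2}$. By \eqref{eq:convex}, the terms with $g\le G$ and $q\le Q$ contribute $O(M^\eps Vk^3G^2Q^2/m_1)$ to the difference. The terms with $g>G$ contribute $O(M^\eps VG^{-1/r})$, by Lemma~\ref{lem:local}(3) for the sum and Lemma~\ref{lem:local}(1) for the integral. Finally, let $g\le G$ and $q>Q$. Then $\det T$ has a divisor in $(Q,6kGQ]$ composed of primes dividing $6kg$, and there are $O(M^\eps)$ such integers. By Lemma~\ref{lem:local}(2) and \eqref{eq:convex}, these terms contribute $O(M^\eps VGQ^{-\eta_0})$. All three bounds are negligible.

For the lower bound, note that $e_{\ZZ^r}(T)\ge1$ whenever all local embeddings exist. At $p$, this happens on a set of measure $1-O(p^{-2})$. It remains to bound this measure below for each fixed $p$, independently of the $m_i$.

The vectors of square $2$ generate $\Lambda$ and form one orbit under $\Or(\Lambda)$. Reflecting a primitive $v\in\Lambda^*$ in such a vector $u$ with $p\nmid u.v$, we see that the span of the orbit of $v$ in $\Lambda^*/p\Lambda^*$ contains the image of $\Lambda$. This image has dimension at least $21$. So we can choose $v_1,\dots,v_r\in\Lambda^*$ that are independent modulo $p$ and have $f(v_i)=m_i$. Let $T_0$ be their Gram matrix for $B$. For $u_i\in\Lambda_p$, the products $u_i.v_j$ can be prescribed arbitrarily. By Hensel's lemma, the vectors $v_i+pu_i$ therefore realize every $T\equiv T_0\bmod3p\ZZ_p$. The measure in question is thus at least $p^{-2\nu}$.
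\end{proof}

Next we dispose of lattices of small rank and frames of large index. It matters here that we count lattices, and not their spanning vectors.

\begin{prop}\label{prop:tail}
Consider the isometry classes of positive definite integral lattices that are spanned over $\QQ$ by primitive vectors $v_1,\dots,v_r$ with $f(v_i)=m_i$. There are $O(M^\eps V)$ of them. There is an $\eta_1=\eta_1(r)>0$ such that, for $1\le K\le m_1$:
\begin{enumerate}
\item only $O(M^\eps VK^{-\eta_1})$ of them admit such vectors that are linearly dependent or generate a sublattice of index greater than $K$;
\item the frames of index greater than $K$ contribute $O(M^\eps K^{-\eta_1})$ to \eqref{eq:kappar}.
\end{enumerate}
\end{prop}

\begin{proof}
Let $L_j$ be the saturation of $\langle v_1,\dots,v_j\rangle$. We fix $L'=L_{j-1}$ and count the possibilities for $L_j$. Put $n=m_j$ and
\[
W_j=n^{(j-1)/2}M_{j-1}^{1/2},\qquad\text{so that}\qquad W_2\cdots W_j=M_j^{(j-1)/2}.
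\]
Let $u_1,\dots,u_s$ be a Minkowski reduced basis of $L'$, and put $\lambda_i=f(u_i)$ and $D=\det L'$. Then $s\le j-1$, $1\le\lambda_1\le\dots\le\lambda_s\ll n$, and $\prod\lambda_i\asymp D\ll M_{j-1}$. In particular, $n^{s/2}D^{1/2}\ll W_j$.

If $L_j\ne L'$, write $L_j=L'\oplus\ZZ u$ as a group and $v_j=x+ku$. Here $k=k_j\ge1$, and $x$ belongs to a fixed set of representatives for $L'/kL'$. Put $\gamma=1/(8r+8)$ and $K_1=\sqrt{n\lambda_1}\,n^{-\gamma}$.

\emph{The case $k\le K_1$.} The vector $x=\sum x_iu_i$ is primitive modulo $k$, and $f(x)\equiv n\bmod k$. Applying \eqref{eq:rho} to each point of $\PP^{s-1}(\ZZ/k)$ leaves $O(k^{s-1+\eps}\gcd(k,n))$ choices for $x$. Given $x$, the integers $b_i=B(u,u_i)$ determine $L_j$. Since $|B(v_j,u_i)|\le2\sqrt{n\lambda_i}$, each $b_i$ lies in an interval of length $4\sqrt{n\lambda_i}/k\ge1$. Moreover,
\begin{equation}\label{eq:linear}
\textstyle\sum_i x_ib_i\equiv(n-f(x))/k\bmod k .
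\end{equation}
Some $x_i$ has additive order at least $k^{1/s}$ modulo $k$. So \eqref{eq:linear} holds for a proportion $O(k^{-1/s}+k/\sqrt{n\lambda_1})$ of the tuples $(b_i)$. For a given $k$, the number of lattices is therefore
\[
\ll M^\eps W_j\,\frac{\gcd(k,n)}k\Bigl(k^{-1/s}+\frac k{\sqrt{n\lambda_1}}\Bigr).
\]
By \eqref{eq:rho}, the sum over $K'\le k\le K_1$ is $O(M^\eps W_j(K'^{-1/r}+n^{-\gamma}))$, for any $K'\ge1$.

\emph{The case $k>K_1$.} The projection of $u$ to $L'_\QQ$ lies in the dual of $L'$ for $B$, so it has $D$ possible classes modulo $L'$. Each class determines $f(u^\perp)$ modulo $\ZZ$, where $u^\perp$ is the component of $u$ orthogonal to $L'$. Also $f(u^\perp)\le n/k^2<n^{2\gamma}/\lambda_1$. So there are $O(Dn^{2\gamma})$ lattices. If $\lambda_1\le n^{1-6\gamma}$, then $D^{1/2}\ll n^{s/2-3\gamma}$, and this number is $O(W_jn^{-\gamma})$.

If instead $\lambda_1>n^{1-6\gamma}$, then $\det L_j=2Df(u^\perp)\ll Y$, where $Y=M_jn^{8\gamma-2}$. We count these lattices for all $L'$ at once. A reduced form of rank at most $j$ and determinant $O(Y)$ has $O(Y^{1+\eps})$ possible diagonals. Each diagonal allows $O(Y^{(j-1)/2})$ choices for the other entries. Since $M_j\le n^j$, the total is
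\[
\ll M^\eps Y^{(j+1)/2}\le M^\eps M_j^{(j-1)/2}n^{4(j+1)\gamma-1}\le M^\eps M_j^{(j-1)/2}n^{-1/2}.
\]

Apart from this last set, each $L_{j-1}$ thus has $O(M^\eps W_j)$ extensions $L_j$. Only $O(M^\eps W_j(K^{-1/r^2}+m_1^{-\gamma}))$ of them have $L_j=L_{j-1}$ or $k_j>K^{1/r}$. For independent vectors the index is $k_2\cdots k_r$. Induction on $j$ now gives the first assertion and (1).

For (2), fix $k_2,\dots,k_r$ and make the same count in $\widehat\ZZ^\nu$. At step $j$ there are $O(k_j^{j-2+\eps}\gcd(k_j,m_j))$ choices for $x$. For each, integrality of the $b_i$ and \eqref{eq:linear} confine $(t_{ij})_{i<j}$ to a set of measure at most $k_j^{-j}$. By Proposition~\ref{prop:orbits}(2) and Lemma~\ref{lem:local}(1), for a frame of index $k$, the mean of $e_L$ over the set where $L$ is integral is $\ll k^\eps\prod_p(1+O(p^{-2}))\ll k^\eps$. So these frames contribute $O(\prod_jk_j^{-2+\eps}\gcd(k_j,m_j))$. Summing with \eqref{eq:rho} gives (2).
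\end{proof}

It remains to show that few components are counted more than once. This is where the bound on $c$ is needed. Put
\[
\delta=\tfrac12\min\{3-c,\ r-1-c(r-3)\}\in(0,1).
\]
Then
\begin{equation}\label{eq:range}
\sqrt{m_r/m_1^3}\ll m_1^{-\delta},\qquad\sqrt{m_r^{r-2}/M}\ll m_1^{-\delta}.
\end{equation}
Call $T\in\cE\cap\ZZ^\nu$ \emph{$K$-generic} if all $t_{ij}$ are nonzero and no equation $f_T(a)=k^2n$, with $1\le k\le K$ and $n\in\{1,3,m_1,\dots,m_r\}$, has a solution $a\in\ZZ^r$ with two or more nonzero coordinates.

\begin{prop}\label{prop:generic}
For $1\le K\le m_1$, all but $O(M^\eps VK^{r+1}m_1^{-\delta/r})$ points of $\cE\cap\ZZ^\nu$ are $K$-generic.
\end{prop}

\begin{proof}
Put $\xi=m_1^{-\delta/r}$. By \eqref{eq:convex}, after discarding $O(V\xi)$ matrices, we may assume that all $t_{ij}$ are nonzero and that $(t_{ij})\in(1-\xi)\cE$. Then $f_T(a)\ge\xi\sum m_ia_i^2$. Fix one of the $O(K)$ values $N=k^2n$. Every solution of $f_T(a)=N$ satisfies
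\[
|a_i|\le A_i=R\sqrt{m_r/m_i},\qquad\text{where }R=K\xi^{-1/2}.
\]
Among the solutions with at least two nonzero coordinates, choose one with the smallest support. Proportions below refer to the box containing $\cE$.

Suppose that the support is $\{i,j\}$, so that $m_ia_i^2+t_{ij}a_ia_j+m_ja_j^2=N$. If $N\ne m_ja_j^2$, then $a_i$ divides $N-m_ja_j^2$. This leaves $O(M^\eps A_j)$ values of $t_{ij}$. If $N=m_ja_j^2$, then $|a_j|$ is determined, and $t_{ij}$ is a multiple of $m_i/\gcd(m_i,a_j)\ge m_i/A_j$. In both cases the proportion of such $T$ is $O(M^\eps R\sqrt{m_r/m_1^3})$.

Suppose that the support contains three indices $i,j,l$. Let $a'$ be $a$ with $a_j$ replaced by $0$. By minimality, $f_T(a')\ne N$. Fix $a'$ and all entries of $T$ except $t_{ij}$ and $t_{lj}$. This fixes $f_T(a')$. As $a_j$ divides $N-f_T(a')$, there are $O(M^\eps)$ choices for $a_j$, and each determines $a_it_{ij}+a_lt_{lj}$. The number of pairs $(t_{ij},t_{lj})$ is then
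\[
\ll1+\sqrt{m_im_j}\,\gcd(a_i,a_l)/|a_l| .
\]
Summing over nonzero $a_i$ and $a_l$ gives $O(M^\eps A_i(A_l+\sqrt{m_im_j}))$. Here $A_l\ll R\sqrt{m_im_j}$, because $m_r\ll m_1^3$. Summing over the remaining coordinates, we find that the proportion of such $T$ is
\[
\ll M^\eps\frac{R}{\sqrt{m_jm_l}}\prod_{s\ne j,l}A_s=M^\eps R^{r-1}\sqrt{m_r^{r-2}/M}.
\]

By \eqref{eq:range}, both proportions are $O(M^\eps R^rm_1^{-\delta})=O(M^\eps K^rm_1^{-\delta/2})$. Summing over $N$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Take $K=m_1^{\theta}$ with $0<\theta\le1/8$. Choose $\theta$ so small that the error terms of Propositions~\ref{prop:average} and~\ref{prop:generic} remain negligible when summed over the $O(K^{r+1})$ frames of index at most $K$.

Every lattice under consideration has determinant $O(M)$, so it gives $O(M^\eps)$ components by Proposition~\ref{prop:orbits}(2). By Propositions~\ref{prop:components}, \ref{prop:tail}, and~\ref{prop:generic}, all but a negligible number of components come from pairs $(L,T)$ in which $L$ is a frame of index $k\le K$ and $T$ is $K$-generic. In particular, the components of codimension less than $r$ are negligible.

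Take such a pair with $(L,f_T)$ integral. Since $kL\subset\ZZ^r$, the only primitive vectors of $L$ with value in $\{1,3,m_1,\dots,m_r\}$ are the $\pm v_i$. So $L$ is rootless and minimal. As all $t_{ij}$ are nonzero, $\Or(L)=\{\pm1\}$. Hence the lattice gives exactly $e_L(T)$ components, and its isometry class comes from exactly $2^{r-1}$ pairs, which differ by the signs of the $v_i$. After restoring the matrices that are not generic, we find that $N(d_1,\dots,d_r)$ equals, up to a negligible error,
\[
2^{1-r}\sum_{[L:\ZZ^r]\le K}\ \sum_{T\in\cE\cap\ZZ^\nu}e_L(T).
\]
Propositions~\ref{prop:average} and~\ref{prop:tail}(2) turn this into $\kappa(d_1,\dots,d_r)(d_1\cdots d_r)^{(r-1)/2}$, again up to a negligible error. The lower bound for $\kappa$ is the last assertion of Proposition~\ref{prop:average}.

Finally, let $r\ge4$ and $c>c_r$. Choose $d_1<\dots<d_{r-1}\le2d_1$ and $d_1^c/2\le d_r\le d_1^c$. Proposition~\ref{prop:tail}, applied to the first $r-1$ discriminants, leaves $O(M^\eps M_{r-1}^{(r-2)/2})$ possibilities for $L_{r-1}$. As in its proof, an extension $L_r\ne L_{r-1}$ is determined by one of $O(M_{r-1})$ classes in the dual lattice and one of $O(m_r)$ values of $f(u^\perp)$. Therefore
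\[
N(d_1,\dots,d_r)\ll M^\eps M_{r-1}^{r/2}m_r=M^\eps V\sqrt{M_{r-1}/m_r^{r-3}}=o(V)
\]
as $d_1\to\infty$. This is incompatible with a main term $\gg V$, so the exponent $c_r$ is optimal.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Auel} A.~Auel, \emph{Brill--Noether special cubic fourfolds of discriminant 14}, arXiv:2007.15590.

\bibitem{ABBV} A.~Auel, M.~Bernardara, M.~Bolognesi, and A.~V\'arilly-Alvarado, \emph{Cubic fourfolds containing a plane and a quintic del Pezzo surface}, Algebr. Geom. \textbf{1} (2014), 181--193.

\bibitem{Awada} H.~Awada, \emph{Rational fibered cubic fourfolds}, arXiv:1910.10182.

\bibitem{BRS} M.~Bolognesi, F.~Russo, and G.~Staglian\`o, \emph{Some loci of rational cubic fourfolds}, Math. Ann. \textbf{373} (2019), 165--190.

\bibitem{Eke} T.~Ekedahl, \emph{An infinite version of the Chinese remainder theorem}, Comment. Math. Univ. St. Paul. \textbf{40} (1991), 53--59.

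\bibitem{Est} T.~Estermann, \emph{Einige S\"atze \"uber quadratfreie Zahlen}, Math. Ann. \textbf{105} (1931), 653--662.

\bibitem{Has99} B.~Hassett, \emph{Some rational cubic fourfolds}, J. Algebraic Geom. \textbf{8} (1999), 103--114.

\bibitem{Has00} B.~Hassett, \emph{Special cubic fourfolds}, Compositio Math. \textbf{120} (2000), 1--23.

\bibitem{Kneser} M.~Kneser, \emph{Quadratische Formen}, Springer, 2002.

\bibitem{Laza} R.~Laza, \emph{The moduli space of cubic fourfolds via the period map}, Ann. of Math. \textbf{172} (2010), 673--711.

\bibitem{Loo} E.~Looijenga, \emph{The period map for cubic fourfolds}, Invent. Math. \textbf{177} (2009), 213--233.

\bibitem{MM} R.~Miranda and D.~R. Morrison, \emph{The number of embeddings of integral quadratic forms, I, II}, Proc. Japan Acad. Ser. A \textbf{61} (1985), 317--320, and \textbf{62} (1986), 29--32.

\bibitem{OM} O.~T. O'Meara, \emph{Introduction to quadratic forms}, Springer, 1963.

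\bibitem{Singh} S.~K. Singh, \emph{Rationality of cubic fourfolds containing a plane}, arXiv:2611.39155.

\bibitem{Voisin} C.~Voisin, \emph{Th\'eor\`eme de Torelli pour les cubiques de $\PP^5$}, Invent. Math. \textbf{86} (1986), 577--601.

\bibitem{YY} S.~Yang and X.~Yu, \emph{On lattice polarizable cubic fourfolds}, arXiv:2103.09132.

\end{thebibliography}

\end{document}
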